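\documentclass[12pt,a4paper]{article}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Nk}{N^{\underline{k}}}

\title{The Posterior of Normalized Random Measures with Interacting Atoms: a Proof by Random Labelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random probability measures with repulsive or attractive atoms are used as priors in Bayesian mixture models. Beraha, Argiento, Camerlenghi and Guglielmi characterized their posterior distribution by applying Palm calculus to the Laplace functional of a marked point process. We give a short, elementary proof of their theorem. If the atoms are labelled in uniformly random order, symmetry reduces the problem to the case where the observed atoms are the first ones. The likelihood is then a product over independent blocks of the prior, and the posterior can be read off. Palm distributions enter only in the last step, through their definition. The proof needs no density for the weights and gives the marginal and predictive distributions as well. It also yields a version of the theorem for point processes whose moment measures are not $\sigma$-finite.
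\end{abstract}

\section{Introduction}

Bayesian clustering usually starts from a mixture model, with a prior on the weights and on the locations of the components. Independent locations are convenient, but they tend to produce redundant components when the kernel is misspecified. For this reason, starting with \citet{PRD12}, many authors have considered priors under which the locations interact.

A general distribution theory for such priors was developed by \citet{BACG25}. Its central result is a posterior characterization that parallels the one of \citet{JLP09} for normalized completely random measures. The aim of this paper is to prove that characterization, in full generality, by a symmetry argument and Bayes' rule.

\subsection{Mixture models and normalized random measures}

In a mixture model, the $i$-th observation is drawn from a parametric kernel with latent parameter $Y_i$, and the $Y_i$'s are sampled from a discrete random probability measure $\tilde p$. In the construction of \citet{BACG25}, $\tilde p$ is the normalization of $\tilde\mu=\sum_j S_j\delta_{X_j}$. The $X_j$'s form a finite simple point process $\Phi$, and the weights $S_j$ are i.i.d.

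Their Theorem~1 states that, given $Y_1,\dots,Y_n$ and an auxiliary gamma variable $U_n$, the measure $\tilde\mu$ is a sum of independent pieces. There is one jump at each distinct observed value, and there is a remainder whose law is an exponentially tilted reduced Palm distribution.

\subsection{Contributions and outline}

The original proof works with the marked point process $\sum_j\delta_{(X_j,S_j)}$. Two preparatory lemmas determine its moment measures and its Palm kernels. The posterior Laplace functional is then written as a ratio, evaluated by the higher order Campbell--Little--Mecke formula, and identified factor by factor.

We dispense with both lemmas and with Laplace functionals. Once the $N$ atoms are labelled at random, a sample with $k$ distinct values may be assumed to have hit the atoms $1,\dots,k$, at the price of a factor $N(N-1)\cdots(N-k+1)$. The observed jumps are then the variables $S_1,\dots,S_k$ of the model, which are a priori independent of everything else. One line of algebra shows that the likelihood preserves this independence. The outcome is a formula for the joint law of all the variables involved, from which the posterior, marginal and predictive distributions follow.

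Section~\ref{sec:model} defines the model, Section~\ref{sec:analysis} states the results, and Section~\ref{sec:disc} discusses the scope of the method. The proofs are in Appendix~\ref{app:proofs}. The proof of the posterior characterization is Appendix~\ref{app:post}, and it uses no auxiliary lemma.

\subsection{Related works}

Theorems~\ref{thm:post}--\ref{thm:pred} below are due to \citet{BACG25}, apart from the adjustments that we point out. Their Palm-calculus method is also the basis of later work on projection determinantal mixtures \citep{SCSGB25} and on feature allocation models \citep{BCG25}.

The ingredients of our proof have precedents. The variable $U_n$ comes from \citet{JLP09}. Counting the labellings of a partition by a falling factorial is standard for finite mixtures with i.i.d.\ atoms; see \citet{MH18} and \citet{AD22}. The closest earlier argument is that of \citet{BAMG22}. For point processes on $\mathbb R^q$ that have a density, they split the posterior density into allocated and non-allocated parts in order to build a Gibbs sampler. The description of a finite point process by exchangeable lists is textbook material \citep[Section~5.3]{DVJ03}. Our contribution is to observe that this description alone proves the general theorem, with no densities, no dominating point process and no independence among the locations.

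\section{Normalized random measures with randomly labelled atoms}\label{sec:model}

\subsection{Random measures built from a finite point process}

Let $\Phi$ be a simple point process on a Polish space $\X$, with $N:=\Phi(\X)<\infty$ almost surely. List its points as $X_1,\dots,X_N$ \emph{in uniformly random order}, so that $(X_1,\dots,X_m)$ is exchangeable given $N=m$. For $j>N$, let $X_j$ be an arbitrary fixed point of $\X$. Let $S_1,S_2,\dots$ be i.i.d.\ with law $H$ on $(0,\infty)$, independent of $N$ and of the list. Set
\[
\tilde\mu=\sum_{j=1}^N S_j\delta_{X_j},\qquad T=\tilde\mu(\X).
\]
Given all these variables, and provided that $N\ge1$, draw independently
\begin{equation}\label{eq:model}
Y_i\sim\tilde\mu/T\quad(i\ge1),\qquad U_n\sim\mathrm{Gamma}(n,T)\quad(n\ge1),
\end{equation}
where $T$ is the rate parameter. As in \citet{BACG25}, nothing is drawn if $N=0$, so every event concerning the sample is a subset of $\{N\ge1\}$. The random order does not affect the law of $\tilde\mu$.

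We write $X_{1:k}=(X_1,\dots,X_k)$, $S_{1:k}=(S_1,\dots,S_k)$ and
\[
\Nk=N(N-1)\cdots(N-k+1),\qquad
\Phi_k=\sum_{k<j\le N}\delta_{X_j},\qquad
\tilde\mu_k=\sum_{k<j\le N}S_j\delta_{X_j}.
\]
Note that $\Nk=0$ when $N<k$. For an event $D$, we write $\E[V;D]$ for $\E[V\mathbf 1_D]$.

\subsection{Background on Palm distributions}

We recall only the definitions needed to state the results. Let $\sum^{\ne}$ denote a sum over ordered $k$-tuples $\bm x=(x_1,\dots,x_k)$ of distinct points of $\Phi$. The $k$-th factorial moment measure is $M_{\Phi^{(k)}}(B)=\E[\sum^{\ne}\mathbf 1_B(\bm x)]$. When it is $\sigma$-finite, the laws of the reduced Palm versions $\Phi^!_{\bm x}$ are defined, for $M_{\Phi^{(k)}}$-almost all $\bm x$, by requiring that
\begin{equation}\label{eq:palm}
\E\Big[\sum\nolimits^{\ne}g\Big(\bm x,\Phi-\sum_{j=1}^k\delta_{x_j}\Big)\Big]
=\int_{\X^k}\E\big[g(\bm x,\Phi^!_{\bm x})\big]\,M_{\Phi^{(k)}}(\dd\bm x)
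\end{equation}
for all measurable $g\ge0$ \citep[Chapter~6]{Kal17}. The finite random measure $\tilde\mu^!_{\bm x}$ is obtained by giving i.i.d.\ weights with law $H$ to the points of $\Phi^!_{\bm x}$. One may equivalently define it through the marked point process; see Remark~\ref{rem:marked}.

The $\sigma$-finiteness condition is part of the definition, and the original proof uses it too. It can fail for priors of practical interest.

\begin{example}[Independent atoms]\label{ex:iid}
If, given $N$, the atoms are i.i.d.\ from a non-atomic law $P_0$, then $M_{\Phi^{(k)}}=\E[\Nk]P_0^k$. In the model of \citet{Gne10} with parameter $\gamma\in(0,1)$, one has $\prob(N=m)\sim c\,m^{-1-\gamma}$. None of these measures is then $\sigma$-finite.
\end{example}

\section{Bayesian analysis}\label{sec:analysis}

The sample $\bm Y=(Y_1,\dots,Y_n)$ carries the same information as the pair $(\tilde\pi,\bm Y^*)$. Here $\tilde\pi$ is the partition of $\{1,\dots,n\}$ induced by the ties, and $\bm Y^*=(Y^*_1,\dots,Y^*_k)$ lists the distinct values in order of appearance. Let $n_1,\dots,n_k$ be their multiplicities. We separate the observed atoms from the others by setting
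\[
S^*_j=\tilde\mu(\{Y^*_j\}),\qquad \bm S^*=(S^*_1,\dots,S^*_k),\qquad
\tilde\mu'=\tilde\mu-\sum_{j=1}^kS^*_j\delta_{Y^*_j}.
\]
For $u>0$ and integers $r\ge0$, define
\[
\kappa(u,r)=\int_0^\infty s^r\e^{-us}H(\dd s),\qquad
\psi(u)=\kappa(u,0),\qquad
L(u,\bm x)=\E\big[\e^{-u\tilde\mu^!_{\bm x}(\X)}\big].
\]
These quantities are all positive and finite. Conditional laws are asserted for almost all values of the conditioning variables.

\subsection{Posterior characterization}

\begin{theorem}\label{thm:post}
Let $M_{\Phi^{(k)}}$ be $\sigma$-finite, and let $\bm y$ have $k$ distinct values $\bm y^*$ with multiplicities $n_1,\dots,n_k$. Given $\bm Y=\bm y$ and $U_n=u$, we have
\[
\tilde\mu=\sum_{j=1}^kS^*_j\delta_{y^*_j}+\tilde\mu',
\]
where $S^*_1,\dots,S^*_k,\tilde\mu'$ are independent and
\begin{itemize}
\item[(i)] $S^*_j$ has law $s^{n_j}\e^{-us}H(\dd s)/\kappa(u,n_j)$;
\item[(ii)] $\tilde\mu'$ has law $\e^{-u\nu(\X)}\,\prob(\tilde\mu^!_{\bm y^*}\in\dd\nu)/L(u,\bm y^*)$. In particular, its Laplace functional at a measurable $f\ge0$ is
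\[
\frac{\E\big[\exp\{-\int_\X(f(z)+u)\,\tilde\mu^!_{\bm y^*}(\dd z)\}\big]}
{\E\big[\exp\{-u\,\tilde\mu^!_{\bm y^*}(\X)\}\big]}.
\]
\end{itemize}
Given $\bm Y=\bm y$ only, $U_n$ has Lebesgue density
\begin{equation}\label{eq:U}
f_{U_n|\bm Y}(u)\propto u^{n-1}L(u,\bm y^*)\prod_{j=1}^k\kappa(u,n_j),\qquad u>0.
\end{equation}
\end{theorem}

For $H(\dd s)=h(s)\,\dd s$, this is Theorem~1 of \citet{BACG25}. Here $H$ is any law on $(0,\infty)$.

\begin{remark}[The unobserved part]
Tilting $r$ i.i.d.\ weights by $\e^{-u(s_1+\dots+s_r)}$ leaves them i.i.d.\ and produces the constant $\psi(u)^r$. Thus (ii) says that the locations of $\tilde\mu'$ have law proportional to $\psi(u)^{\xi(\X)}\prob(\Phi^!_{\bm y^*}\in\dd\xi)$, and that its weights are i.i.d.\ with law $\e^{-us}H(\dd s)/\psi(u)$. The same tilted Palm law describes the points deleted by an independent thinning, given the retained ones \citep{Karr85}; see \citet{Neh14} for a statement.
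\end{remark}

Since our proof uses Palm distributions only to name the answer, the $\sigma$-finiteness condition can be removed. Let $\E_{\bm x}$ denote expectation under a regular conditional version of the \emph{prior}, given $N\ge k$ and $X_{1:k}=\bm x$.

\begin{proposition}\label{prop:general}
For every finite simple point process $\Phi$, the conclusions of Theorem~\ref{thm:post} hold with $\prob(\tilde\mu^!_{\bm x}\in\dd\nu)$ replaced throughout by the measure $\E_{\bm x}[\Nk;\tilde\mu_k\in\dd\nu]$. The normalizing constant becomes
\[
L(u,\bm x)=\E_{\bm x}\big[\Nk\,\psi(u)^{N-k}\big]\in(0,\infty).
\]
\end{proposition}

\begin{example}[Independent atoms, cont'd]
Under $\E_{\bm x}$, the number of atoms has its prior law conditioned on $N\ge k$. By Proposition~\ref{prop:general}, given $\bm Y$ and $U_n=u$, the measure $\tilde\mu'$ has $r$ atoms with probability proportional to
\[
\frac{(r+k)!}{r!}\,\psi(u)^r\,\prob(N=r+k),\qquad r\ge0,
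\]
whatever the tail of $N$. This agrees with \citet{AD22}.
\end{example}

\subsection{Marginal and predictive distributions}

The joint law found in the proof of Theorem~\ref{thm:post} also contains the other two general theorems of \citet{BACG25}.

\begin{theorem}\label{thm:marg}
Let $M_{\Phi^{(k)}}$ be $\sigma$-finite. For a partition $\pi$ of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_k$,
\[
\prob(\tilde\pi=\pi,\bm Y^*\in\dd\bm y^*)
=\int_0^\infty\frac{u^{n-1}}{\Gamma(n)}L(u,\bm y^*)\prod_{j=1}^k\kappa(u,n_j)\,\dd u\;M_{\Phi^{(k)}}(\dd\bm y^*).
\]
\end{theorem}

\begin{theorem}\label{thm:pred}
Let $P_0$ be a probability measure on $\X$. Suppose that $M_{\Phi^{(r)}}$ has a finite density $m_r$ with respect to $P_0^r$, for $r=k,k+1$. For $\bm y$ as in Theorem~\ref{thm:post} and Borel sets $A\subset\X$, put
\[
W_u(A)=\sum_{j=1}^k\frac{\kappa(u,n_j+1)}{\kappa(u,n_j)}\,\delta_{y^*_j}(A)
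+\kappa(u,1)\int_A\frac{L(u,(\bm y^*,z))}{L(u,\bm y^*)}\,
\frac{m_{k+1}(\bm y^*,z)}{m_k(\bm y^*)}\,P_0(\dd z).
\]
Then
\begin{align}
\prob(Y_{n+1}\in A\mid\bm Y=\bm y)&=\int_0^\infty\frac un\,W_u(A)\,f_{U_n|\bm Y}(u)\,\dd u,\label{eq:pred1}\\
\prob(Y_{n+1}\in A\mid\bm Y=\bm y,U_{n+1}=u)&=W_u(A)/W_u(\X).\label{eq:pred2}
\end{align}
\end{theorem}

\begin{remark}[The index of the auxiliary variable]
\citet{BACG25} prove \eqref{eq:pred1} and state \eqref{eq:pred2} with $U_n$ in place of $U_{n+1}$. If the auxiliary variables are defined by \eqref{eq:model}, the index matters. In Example~\ref{ex:iid}, take $n=1$, standard exponential weights, and $N$ uniform on $\{1,2\}$. Given $N$, the total mass $T$ is independent of the sample, and $\prob(Y_2\ne Y_1\mid Y_1,N=2)=1/3$. The event $N=2$ has probability $2/(u+3)$ given $Y_1$ and $U_1=u$, but probability $3/(u+4)$ given $Y_1$ and $U_2=u$. The two predictive laws therefore differ.
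\end{remark}

\section{Discussion}\label{sec:disc}

The proof shows why no structure is required of the point process. The labels chosen by the sample depend on $\Phi$ only through the number of its points. Hence repulsion and attraction affect the posterior only through the prior conditional law of the remaining atoms given the first $k$. Palm calculus remains the natural tool for computing that law for specific processes, as \citet{BACG25} do for Gibbs, determinantal and shot-noise Cox processes.

A uniformly random order exists only for finitely many atoms. This covers the whole setting of \citet{BACG25}, but the argument does not apply as it stands to the infinite-activity measures of \citet{JLP09}.

\appendix

\section{Proofs of the main results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:post}}\label{app:post}

Fix a partition $\pi$ with blocks $B_1,\dots,B_k$, ordered by their least elements, of sizes $n_1,\dots,n_k$. We compute the law of $Z=(\bm Y^*,U_n,\bm S^*,\tilde\mu')$ on the event $\{\tilde\pi=\pi\}$.

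\medskip\noindent\emph{Step 1: the observed atoms may be taken to be the first $k$.}
Given $N=m$, the event $\{\tilde\pi=\pi\}$ is a disjoint union of $m^{\underline k}$ events, one for each assignment of distinct atoms to the blocks. A permutation of the pairs $(X_j,S_j)_{j\le m}$ preserves their law and leaves $\tilde\mu$ unchanged. It therefore preserves their joint law with $(\bm Y,U_n)$, and it leaves $Z$ unchanged. All the assignments thus contribute equally. For measurable $F\ge0$,
\begin{equation}\label{eq:sym}
\E[F(Z);\tilde\pi=\pi]=\E\big[\Nk F(X_{1:k},U_n,S_{1:k},\tilde\mu_k);D\big],
\end{equation}
where $D$ is the event that $N\ge k$ and $Y_i=X_j$ for all $i\in B_j$ and $j\le k$.

\medskip\noindent\emph{Step 2: the likelihood factorizes.}
Condition on the atoms and the weights, with $N\ge k$. Since $T=S_1+\dots+S_k+\tilde\mu_k(\X)$, the event $D\cap\{U_n\in\dd u\}$ has probability
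\[
\prod_{j=1}^k\Big(\frac{S_j}{T}\Big)^{n_j}\cdot\frac{T^nu^{n-1}\e^{-uT}}{\Gamma(n)}\,\dd u
=\frac{u^{n-1}}{\Gamma(n)}\,\dd u\cdot\prod_{j=1}^kS_j^{n_j}\e^{-uS_j}\cdot\e^{-u\tilde\mu_k(\X)}.
\]
A priori, $S_{1:k}$ has law $H^k$ and is independent of $(N,X_{1:k},\tilde\mu_k)$. So \eqref{eq:sym} says that the law of $Z$ on $\{\tilde\pi=\pi\}$, in the variables $(\bm x,u,\bm s,\nu)$, is
\begin{equation}\label{eq:joint}
\frac{u^{n-1}}{\Gamma(n)}\,\dd u\cdot\prod_{j=1}^ks_j^{n_j}\e^{-us_j}H(\dd s_j)\cdot
\e^{-u\nu(\X)}\,\E\big[\Nk;X_{1:k}\in\dd\bm x,\ \tilde\mu_k\in\dd\nu\big].
\end{equation}

\medskip\noindent\emph{Step 3: naming and normalizing the factors.}
By exchangeability, the left side of \eqref{eq:palm} is $\E[\Nk g(X_{1:k},\Phi_k)]$. The same independent weighting turns $\Phi_k$ into $\tilde\mu_k$ and $\Phi^!_{\bm x}$ into $\tilde\mu^!_{\bm x}$. Taking $g(\bm x,\sum_{i\le r}\delta_{z_i})=\E[G(\bm x,\sum_{i\le r}S_i\delta_{z_i})]$ in \eqref{eq:palm}, for arbitrary measurable $G\ge0$, therefore gives
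\begin{equation}\label{eq:name}
\E\big[\Nk;X_{1:k}\in\dd\bm x,\ \tilde\mu_k\in\dd\nu\big]
=M_{\Phi^{(k)}}(\dd\bm x)\,\prob(\tilde\mu^!_{\bm x}\in\dd\nu).
\end{equation}
Hence \eqref{eq:joint} is the product of the measure
\begin{equation}\label{eq:YU}
\frac{u^{n-1}}{\Gamma(n)}\,L(u,\bm x)\prod_{j=1}^k\kappa(u,n_j)\,\dd u\,M_{\Phi^{(k)}}(\dd\bm x)
\end{equation}
and the probability kernel
\[
\prod_{j=1}^k\frac{s_j^{n_j}\e^{-us_j}H(\dd s_j)}{\kappa(u,n_j)}\cdot
\frac{\e^{-u\nu(\X)}\,\prob(\tilde\mu^!_{\bm x}\in\dd\nu)}{L(u,\bm x)}.
\]
It follows that \eqref{eq:YU} equals $\prob(\tilde\pi=\pi,\bm Y^*\in\dd\bm x,U_n\in\dd u)$, which gives \eqref{eq:U}. The kernel is then the conditional law of $(\bm S^*,\tilde\mu')$ given $\tilde\pi=\pi$, $\bm Y^*=\bm x$ and $U_n=u$. This gives (i), (ii) and the independence. \qed

\begin{remark}\label{rem:marked}
\citet{BACG25} introduce $\tilde\mu^!_{\bm x}$ through the reduced Palm version of the marked process $\sum_{j\le N}\delta_{(X_j,S_j)}$. To see that the two definitions agree, add the event $S_{1:k}\in\dd\bm s$ on the left of \eqref{eq:name}. By independence, this multiplies the right side by $H^k(\dd\bm s)$. The pairs $(X_j,S_j)$ are exchangeable given $N$, and $\tilde\mu_k$ encodes the remaining marked points. The resulting identity is therefore the definition \eqref{eq:palm} for the marked process.
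\end{remark}

\subsection{Proof of Proposition~\ref{prop:general}}

We may assume that $\prob(N\ge k)>0$. Steps 1 and 2 use no moment condition. In Step 3, replace the right side of \eqref{eq:name} by
\[
\prob(N\ge k,X_{1:k}\in\dd\bm x)\;\E_{\bm x}\big[\Nk;\tilde\mu_k\in\dd\nu\big],
\]
which equals the left side by the definition of $\E_{\bm x}$. Only the normalizing constant has to be checked. Under $\E_{\bm x}$, the weights are still i.i.d.\ with law $H$ and independent of $N$, so
\[
\E_{\bm x}\big[\Nk\e^{-u\tilde\mu_k(\X)}\big]=\E_{\bm x}\big[\Nk\psi(u)^{N-k}\big].
\]
Since $0<\psi(u)<1$, the sequence $m^{\underline k}\psi(u)^{m-k}$, $m\ge k$, is positive and bounded. The constant is thus positive and finite. \qed

\subsection{Proof of Theorem~\ref{thm:marg}}

Integrate out $u$ in \eqref{eq:YU}. \qed

\subsection{Proof of Theorem~\ref{thm:pred}}

If $M_{\Phi^{(k)}}(B)=0$, then almost surely no $k$-tuple of distinct points of $\Phi$ lies in $B$, so $M_{\Phi^{(k+1)}}(B\times\X)=0$. Taking $B=\{m_k=0\}$, we obtain
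\[
M_{\Phi^{(k+1)}}(\dd\bm x\,\dd z)=M_{\Phi^{(k)}}(\dd\bm x)\,\frac{m_{k+1}(\bm x,z)}{m_k(\bm x)}\,P_0(\dd z).
\]
Now compare \eqref{eq:YU} for samples of sizes $n$ and $n+1$. The factor $u^{n-1}/\Gamma(n)$ is multiplied by $u/n$. If $Y_{n+1}=Y^*_j$, the only other change is that $\kappa(u,n_j)$ becomes $\kappa(u,n_j+1)$. If $Y_{n+1}=z$ is a new value, then $L(u,\bm x)M_{\Phi^{(k)}}(\dd\bm x)$ becomes $\kappa(u,1)L(u,(\bm x,z))M_{\Phi^{(k+1)}}(\dd\bm x\,\dd z)$. Adding these $k+1$ cases gives
\[
\prob(\bm Y\in\dd\bm y,\ U_{n+1}\in\dd u,\ Y_{n+1}\in A)
=\frac un\,W_u(A)\,\prob(\bm Y\in\dd\bm y,\ U_n\in\dd u).
\]
Integrating over $u$ gives \eqref{eq:pred1}. The case $A=\X$ shows that the positive quantity $W_u(\X)$ is finite almost everywhere, and dividing by this case gives \eqref{eq:pred2}. \qed

\end{document}
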